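\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sv}{\mathbb{S}}
\newcommand{\Ys}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\norm}[1]{\lVert #1\rVert}
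\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{Homogenization of the Local Navier--Stokes--Korteweg Equations for Liquid--Vapour Flow with Phase Boundaries inside the Pores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We study the classical third-order Navier--Stokes--Korteweg equations, with inertia and a non-monotone pressure law, in a periodic porous medium in two or three dimensions. The capillary length is proportional to the pore size, so that liquid and vapour can coexist in every pore. Given a stable branch of cell equilibria, we prove that all data which are close to the branch pore by pore generate global strong solutions. The required closeness does not depend on the pore size, and the data may vary along the branch with large amplitude and without macroscopic regularity. In the homogenization limit the density is approximated, locally uniformly for positive times, by a modulated cell equilibrium whose chemical potential solves a Richards-type equation. The sorption isotherm and the state-dependent permeability in this equation are given by cell problems. For Van der Waals fluids stable branches exist in every geometry at almost every chemical potential, and several branches with different effective laws can coexist. The proof uses the branch as a coordinate for the density. This makes the relative free energy pointwise coercive and leads to a large-scale regularity theory.
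\end{abstract}

\noindent\textit{Key words:} Compressible two-phase flow, Navier--Stokes--Korteweg equations, homogenization, Richards equation, global strong solutions

\medskip
\noindent\textit{AMS subject classifications:} 76M50, 76N10, 76S05, 76T10, 35B27

\section{Introduction}

The laws that describe flow on the scale of a porous body should follow from the fluid mechanics in its pores. For a single phase, homogenization has largely confirmed this. Tartar \cite{Tartar} obtained Darcy's law from the Stokes equations, and Allaire \cite{Allaire89} covered media with a connected solid. For the compressible Navier--Stokes equations Masmoudi \cite{Masmoudi} identified the porous medium equation as the limit. Heat conduction, convergence rates and smaller adiabatic exponents are treated in \cite{FNT}, \cite{HNO} and \cite{GBNN}, respectively.

For two phases, applications rely on equations of Richards or Muskat type. They contain a relation between capillary pressure and saturation, as well as permeabilities that depend on the saturation. Both are caused by phase boundaries inside the pores. Their derivation from the pore scale has mostly remained formal, see \cite[Chapter 5]{Hornung} and, for phase-field models, \cite{DalyRoose,Heida,MetzgerKnabner}. There are rigorous results for thin domains \cite{MikelicPaoli} and for incompressible diffuse-interface models with small obstacles \cite{LPW,PanWang}.

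For a compressible fluid that changes phase, the closest result is that of Rohde and von Wolff \cite{RvW}. They homogenize a quasi-static Navier--Stokes--Korteweg (NSK) system in which capillarity is a convolution with a fixed kernel, and arrive at a nonlocal Cahn--Hilliard equation. They leave aside the classical model \cite{DunnSerrin} because of its third-order term and its elliptic--hyperbolic structure. Moreover, their kernel extends over many pores. The density is therefore asymptotically constant in each pore, and the permeability is the one of single-phase Stokes flow. Oschmann and Wendt \cite{OW} recently treated a relaxation of the NSK system, for obstacles so small that they do not affect the limit. We know of no homogenization theorem for the classical NSK system in a porous medium, nor of one for liquid--vapour flow with phase boundaries inside the pores.

We prove such a theorem here. We keep the third-order term and the inertial terms, allow any smooth pressure law and wall energy, and take the capillary length proportional to the pore size $\eps$. Let $r(y,m)$ be a branch of stable periodic equilibria, parametrized by the chemical potential $m$. For data near this branch we show that the solution exists globally, that $\rho_\eps(t,x)\approx r(x/\eps,m(t,x))$, and that
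\[
\partial_tR(m)=\dv\big(K(m)\nabla m\big).
\]
Here $R$ is the mass per unit volume, and $K$ comes from a Stokes-type cell problem in which mass crosses the phase boundaries by evaporation and condensation.

Existence is a substantial part of the problem, since no general theory of global solutions is available for the classical NSK system with constant coefficients. Local strong solutions were constructed by Kotschote \cite{Kotschote}, see also \cite{Saito}. Giga, Kajiwara and Tsuda \cite{GKT} prove that energetically stable equilibria are dynamically stable. That concerns one equilibrium in one domain. We need estimates that are uniform in the number of pores and that allow the solution to move far along the branch. Related questions for reaction--diffusion wave trains on the line are studied in \cite{AdR} by other methods.

Our proof has three ingredients. First, a stable branch is strictly increasing in $m$, so it is a field of extremals in the sense of Weierstrass \cite{GH}. In the variable $s$ defined by $\rho=r(y,s)$ the relative free energy becomes pointwise coercive, although the bulk energy is not convex. This takes over the role of the generalized pressure in \cite{RvW}. Second, a weighted estimate with a compensating cross term, in the spirit of \cite{MN}, shows that the viscous dissipation controls all relevant derivatives. Third, the compactness method of Avellaneda and Lin \cite{AL} transfers H\"older regularity and the maximum principle from the limit equation to the NSK system. In this way homogenization itself yields global existence.

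Section \ref{sec:model} presents the model, and Section \ref{sec:domain} the porous domain, the stable branches and the effective coefficients. The main result is Theorem \ref{thm} in Section \ref{sec:result}, and Section \ref{sec:proof} contains its proof. The linear theory and the construction of branches are given in the appendix.

\section{A Local Model for Two-Phase Flow}\label{sec:model}

Let $X\subset\RR^N$, $N\in\{2,3\}$, be a domain with smooth boundary and outer normal $n$. The density $\rho$ takes values in $(0,\rho_{\max})$, where $\rho_{\max}\le\infty$. Together with the velocity $u$ it solves
\begin{equation}\label{nsk}
\begin{aligned}
\partial_t\rho+\dv(\rho u)&=0,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)-Lu+\nabla p(\rho)&=\kappa\rho\nabla\Delta\rho
\end{aligned}
\qquad\text{in }(0,\infty)\times X,
\end{equation}
with the boundary conditions
\begin{equation}\label{bc}
u=0,\qquad \kappa\,\partial_n\rho+W_s'(\rho)=0\qquad\text{on }(0,\infty)\times\partial X.
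\end{equation}
Here $Lu=\dv\Sv(u)$ with $\Sv(u)=\mu Du+\xi(\dv u)\,\mathrm{Id}$, and $\mu,\kappa>0$, $\xi\ge0$ are constants. The pressure $p$ and the wall energy $W_s$ are smooth functions on $(0,\rho_{\max})$. The wall energy describes wetting \cite{Cahn}. A typical choice is $W_s(\rho)=\frac\beta2(\rho-\rho_s)^2$ with $\beta>0$ and a preferred wall density $\rho_s$.

Let the bulk energy $W$ satisfy $p'(\rho)=\rho W''(\rho)$. With the chemical potential
\[
\lambda:=W'(\rho)-\kappa\Delta\rho
\]
the momentum balance reads
\begin{equation}\label{mom}
\partial_tu+(Du)u-\rho^{-1}Lu+\nabla\lambda=0 .
\end{equation}
On a bounded domain, classical solutions satisfy
\[
\frac{d}{dt}\Big(\int_X\frac12\rho|u|^2+\frac\kappa2|\nabla\rho|^2+W(\rho)\,dx+\int_{\partial X}W_s(\rho)\,dS\Big)=-\int_X\Sv(u):Du\,dx .
\]

\begin{definition}\label{def:vdw}
The pressure is of \textbf{Van der Waals type} if there are $0<\alpha_1<\alpha_2<\rho_{\max}$ with $p'<0$ on $(\alpha_1,\alpha_2)$ and $p'>0$ outside $[\alpha_1,\alpha_2]$, and if $W'(\rho)$ tends to $-\infty$ as $\rho\to0$ and to $+\infty$ as $\rho\to\rho_{\max}$. Densities below $\alpha_1$ are called \textbf{vapour}, and densities above $\alpha_2$ \textbf{liquid}.
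\end{definition}

The subcritical Van der Waals law, with its pole at $\rho_{\max}$, is of this type. Definition \ref{def:vdw} is needed only to construct branches. Theorem \ref{thm} holds for any smooth $p$ and $W_s$.

\section{The Porous Domain and Homogenization Scalings}\label{sec:domain}

\subsection{Notations}

We write $Du$ for the Jacobian, and $L^2_T(E)$, $H^1_T(E)$, $C_T(E)$ for spaces of functions on $[0,T]$ with values in $E$. For pairs of a scalar function and a vector field on a domain $G$ we use
\[
\cH(G)=H^1\times (L^2)^N,\qquad \cV(G)=H^2\times (H^1)^N,\qquad \cD(G)=H^3\times (H^2)^N,
\]
and $\EE_T(G)=L^2_T(\cD(G))\cap H^1_T(\cH(G))$. On a bounded Lipschitz domain we have, with $C$ independent of $T$,
\begin{equation}\label{trace}
\norm{U}_{C_T(\cV)}\le C\big(\norm{U(0)}_{\cV}+\norm{U}_{L^2_T(\cD)}+\norm{\partial_tU}_{L^2_T(\cH)}\big).
\end{equation}
We include the norm of $C_T(\cV)$ in that of $\EE_T$. The notation $f\simeq g$ means $C^{-1}g\le f\le Cg$. Generic constants never depend on $\eps$.

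\subsection{The Porous Domain}

The pore space is a connected open set $\Omega\subset\RR^N$ with smooth non-empty boundary and $\Omega+k=\Omega$ for all $k\in\ZZ^N$. The solid may consist of isolated grains or, for $N=3$, be connected. We set
\[
\Ys=(0,1)^N,\qquad \Ys_f=\Omega\cap\Ys,\qquad \Gamma=\partial\Omega\cap[0,1)^N,\qquad \Omega_\eps=\eps\Omega .
\]
A tilde denotes the extension by zero into the solid.

Choose a large ball $B\supset[-3,3]^N$ about the origin that meets $\partial\Omega$ transversally, and such that $\Omega\cap[-3,3]^N$ lies in one component $G_0$ of $\Omega\cap B$. The \emph{patches} $G_k=G_0+k$ are bounded Lipschitz domains with finite overlap. If $u=0$ on $\partial\Omega$, then $\norm{u}_{H^1(G_k)}\le C\norm{Du}_{L^2(G_k)}$.

We fix a smooth non-negative partition of unity $\chi_k=\chi_0(\cdot-k)$ on $\RR^N$ with $\operatorname{supp}\chi_0\subset(-2,2)^N$ and $\partial_n\chi_k=0$ on $\partial\Omega$. To obtain it, compose a standard partition with a smooth map that commutes with lattice translations, moves points only slightly, and is the nearest-point projection onto $\partial\Omega$ in a thin collar. For a function $f$ on $\Omega$ let $f_k$ be its mean over $G_k$, and define $\hat f:=\sum_kf_k\chi_k$ on $\RR^N$. Adjacent patches overlap, so Poincar\'e's inequality gives
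\begin{equation}\label{avg}
\norm{\nabla\hat f}_{C^3(B+k)}+\norm{f-\hat f}_{L^2(G_k)}\le C\sum_{i\sim k}\norm{\nabla f}_{L^2(G_i)} .
\end{equation}
Here $i\sim k$ means that $|i-k|$ is at most a fixed constant.

For $0<\gamma\le1$, a \emph{$\gamma$-weight} is a positive summable sequence with $\omega_j\le e^{\gamma|j-k|}\omega_k$ for all $j,k\in\ZZ^N$. The function $\omega=\sum_k\omega_k\chi_k$ then satisfies
\begin{equation}\label{weight}
\omega\simeq\omega_k\ \text{ on }G_k,\qquad |\nabla^i\omega|\le C\gamma\,\omega\quad(i=1,2,3),\qquad \partial_n\omega=0\ \text{ on }\partial\Omega .
\end{equation}
We write $\norm{f}_\omega^2=\int_\Omega\omega|f|^2\,dy$.

\subsection{Basic Definitions for Homogenization}

\begin{definition}\label{def:branch}
A smooth periodic function $r:\overline\Omega\to(0,\rho_{\max})$ is a \textbf{cell equilibrium} with chemical potential $m\in\RR$ if
\begin{equation}\label{equil}
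W'(r)-\kappa\Delta r=m\quad\text{in }\Omega,\qquad \kappa\,\partial_nr+W_s'(r)=0\quad\text{on }\partial\Omega .
\end{equation}
It is \textbf{stable} if for all periodic $\psi\in H^1_{loc}(\overline\Omega)\setminus\{0\}$
\[
Q(\psi):=\int_{\Ys_f}\kappa|\nabla\psi|^2+W''(r)\psi^2\,dy+\int_\Gamma W_s''(r)\psi^2\,dS>0 .
\]
A \textbf{stable branch} on an open interval $I$ is a smooth function $r:\overline\Omega\times I\to(0,\rho_{\max})$ such that each $r(\cdot,m)$ is a stable cell equilibrium with chemical potential $m$.
\end{definition}

By the implicit function theorem, every stable cell equilibrium lies on a stable branch. Note that $W''(r)$ is negative inside a phase boundary. Definition \ref{def:branch} allows this.

Given a stable branch, we set $a:=\partial_mr$ and define the \emph{sorption isotherm}
\[
R(m):=\int_{\Ys_f}r(y,m)\,dy .
\]
Let $V_m$ be the space of periodic vector fields $v\in H^1_{loc}(\RR^N)^N$ that vanish outside $\Omega$ and satisfy $\dv(r(\cdot,m)v)=0$ in $\Omega$. For $i=1,\dots,N$ let $v_i(\cdot,m)\in V_m$ be the unique solution of
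\begin{equation}\label{cell}
\int_{\Ys_f}\Sv(v_i):D\varphi\,dy=\int_{\Ys_f}r\,e_i\cdot\varphi\,dy\qquad\text{for all }\varphi\in V_m .
\end{equation}
This is the weak form of $-Lv_i+r\nabla q_i=re_i$, $\dv(rv_i)=0$. For a continuous function $f$ on $(0,\rho_{\max})$ let $K_f(m)$ be the matrix with columns $\int_{\Ys_f}f(r)v_i\,dy$. The \emph{permeability} $K(m)$ is this matrix for $f(\rho)=\rho$.

\begin{lemma}\label{lem:coeff}
We have $a>0$ on $\overline\Omega\times I$, and hence $R'>0$. The matrix $K(m)$ is symmetric, positive definite and smooth in $m$.
\end{lemma}

\begin{proof}
Differentiating \eqref{equil} gives $W''(r)a-\kappa\Delta a=1$ and $\kappa\partial_na+W_s''(r)a=0$. Testing with the negative part $a^-$ yields $Q(a^-)=-\int_{\Ys_f}a^-\le0$, so $a\ge0$. At an interior zero we would have $\Delta a<0$, which is impossible at a minimum. At a zero on the boundary we would have $\partial_na=0$, against Hopf's lemma.

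By \eqref{cell}, $K_{ij}=\int_{\Ys_f}\Sv(v_i):Dv_j$, so $K$ is symmetric and semidefinite. If $e\cdot Ke=0$, then $e$ is orthogonal to the mean of $r\varphi$ for every $\varphi\in V_m$. As $\Omega$ is connected, it contains a curve from some point $y$ to $y+e_i$. Periodizing and mollifying the unit current along this curve gives a solenoidal field supported in $\Omega$ with mean $e_i$. Hence $e=0$. Finally, in terms of the unknown $rv_i$, problem \eqref{cell} is posed on a fixed space and depends smoothly on $m$.
\end{proof}

\section{The Main Result}\label{sec:result}

On $\Omega_\eps$ we consider
\begin{equation}\label{nskeps}
\begin{aligned}
\partial_t\rho_\eps+\dv(\rho_\eps u_\eps)&=0,\\
\eps^2\big(\partial_t(\rho_\eps u_\eps)+\dv(\rho_\eps u_\eps\otimes u_\eps)-Lu_\eps\big)+\nabla p(\rho_\eps)&=\eps^2\kappa\rho_\eps\nabla\Delta\rho_\eps,
\end{aligned}
\end{equation}
with the initial and boundary conditions
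\begin{equation}\label{bceps}
(\rho_\eps,u_\eps)|_{t=0}=(\rho_{0,\eps},u_{0,\eps}),\qquad u_\eps=0,\quad \eps\kappa\,\partial_n\rho_\eps+W_s'(\rho_\eps)=0\ \text{ on }\partial\Omega_\eps .
\end{equation}
The \emph{pore-scale version} $(\rho,u)$ of $(\rho_\eps,u_\eps)$ is defined by
\[
\rho_\eps(t,x)=\rho(t/\eps^2,x/\eps),\qquad u_\eps(t,x)=\eps^{-1}u(t/\eps^2,x/\eps).
\]
It solves \eqref{nsk}, \eqref{bc} on $X=\Omega$. Thus \eqref{nskeps} describes one fixed fluid in one fixed medium, observed on large scales. Inertia, viscosity, capillarity and wetting are all present on the pore scale.

\begin{definition}
A pair $(\rho,u)$ is a \textbf{strong solution} on $[0,T]$ if $\rho$ takes values in a compact subset of $(0,\rho_{\max})$, if $\sup_k\norm{(\rho,u)}_{\EE_T(G_k)}<\infty$, and if \eqref{nsk}, \eqref{bc} hold almost everywhere with $X=\Omega$. Strong solutions of \eqref{nskeps}, \eqref{bceps} are defined through their pore-scale versions.
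\end{definition}

\begin{definition}
Let $r$ be a stable branch on $I$, let $J\subset I$ be a compact interval, and let $\delta>0$. The \textbf{neighbourhood $\cB(J,\delta)$ of the branch} consists of all pairs $(\rho,u)$ on $\Omega$ that satisfy \eqref{bc} and are such that $\rho(y)=r(y,s(y))$ for a function $s:\overline\Omega\to J$ and
\[
b_k:=\big(\norm{\nabla s}_{H^1(G_k)}^2+\norm{u}_{H^1(G_k)}^2\big)^{1/2}\le\delta\qquad\text{for all }k\in\ZZ^N .
\]
\end{definition}

The effective problem is
\begin{equation}\label{limit}
\partial_tR(m)=\dv\big(K(m)\nabla m\big)\quad\text{in }(0,\infty)\times\RR^N,\qquad R(m)|_{t=0}=R_0 .
\end{equation}

\begin{definition}
A function $m$ with values in a compact subset of $I$ is a \textbf{weak solution} of \eqref{limit} on $[0,T]$ if $m\in L^2_T(H^1_{loc}(\RR^N))$ and, for all $\psi\in C_c^\infty([0,T)\times\RR^N)$,
\[
\int_0^T\!\!\int_{\RR^N}R(m)\partial_t\psi-K(m)\nabla m\cdot\nabla\psi\,dx\,dt+\int_{\RR^N}R_0\,\psi(0)\,dx=0 .
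\]
\end{definition}

\begin{theorem}\label{thm}
Let $r$ be a stable branch on $I$ and let $J\subset I$ be a compact interval. There are constants $\delta_0,\nu,C>0$ and a compact interval $J_1\subset I$, all independent of $\eps$, such that the following holds whenever the pore-scale versions of $(\rho_{0,\eps},u_{0,\eps})$ belong to $\cB(J,\delta_0)$.
\begin{enumerate}
\item For every $\eps>0$, problem \eqref{nskeps}, \eqref{bceps} has a unique global strong solution. The pore-scale version of $(\rho_\eps,u_\eps)(t)$ belongs to $\cB(J_1,C(1+t/\eps^2)^{-\nu/2})$. Writing $\rho_\eps=r(x/\eps,s_\eps)$, we have for $0<t'\le t$ and $x,x'\in\Omega_\eps$
\begin{equation}\label{holdereps}
|s_\eps(t,x)-s_\eps(t',x')|\le C\Big(\frac{\eps+|x-x'|+|t-t'|^{1/2}}{\sqrt{t'}}\Big)^{\nu}.
\end{equation}
\item Let $\tilde\rho_{0,\eps}\overset{*}{\weakto}R_0$ in $L^\infty(\RR^N)$ as $\eps\to0$. Then \eqref{limit} has a unique global weak solution $m$. It takes values in $J$ and is continuous for $t>0$. For every compact set $Z\subset(0,\infty)\times\RR^N$,
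\begin{equation}\label{unif}
\sup_{(t,x)\in Z,\ x\in\Omega_\eps}\big|\rho_\eps(t,x)-r\big(x/\eps,m(t,x)\big)\big|\to0 .
\end{equation}
The velocity $\tilde u_\eps$ two-scale converges to $-\sum_iv_i(y,m)\partial_im$. For every continuous $f$ we have the Darcy law
\begin{equation}\label{darcy}
f(\rho_\eps)\tilde u_\eps\weakto-K_f(m)\nabla m\qquad\text{in }L^2_{loc}([0,\infty)\times\RR^N).
\end{equation}
\item If in addition $1/\eps\in\NN$ and the data are $\ZZ^N$-periodic in $x$, then \eqref{unif} holds with $Z=[t_0,\infty)\times\RR^N$ for every $t_0>0$.
\end{enumerate}
\end{theorem}

The hypothesis of the theorem is generic, and it covers states with both phases in every cell. This is the content of the next statement, which is proved in the appendix.

\begin{proposition}\label{prop}
Let $p$ be of Van der Waals type and let $\Omega$ be any pore space as above.
\begin{enumerate}
\item Let $W_s'\le0$ near $0$ and $W_s'\ge0$ near $\rho_{\max}$. For every $m$ the functional
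\[
\mathcal G_m(r)=\int_{\Ys_f}\frac\kappa2|\nabla r|^2+W(r)-mr\,dy+\int_\Gamma W_s(r)\,dS
\]
has periodic minimizers. For almost every $m\in\RR$ each of them lies on a stable branch.
\item There is a liquid density $\rho_s$ such that for $W_s=\frac\beta2(\rho-\rho_s)^2$, any $\beta>0$ and all sufficiently small $\kappa$, two stable branches exist on a common interval. On the first, every equilibrium takes both vapour and liquid values. On the second, it takes only liquid values. Their isotherms satisfy $R_1<R_2$.
\end{enumerate}
\end{proposition}

\begin{remark}
The data need not be well prepared. They may oscillate on the pore scale with amplitude of order $\delta_0$, and $u_{0,\eps}$ may be of order $\delta_0/\eps$. Every measurable profile $m_0:\RR^N\to J$ can be attained. Indeed, let $s=\sum_km_k\chi_k$, where $m_k$ is the mean of $m_0$ over the ball of radius $M\eps$ about $\eps k$, and let $u=0$. Then $b_k\le C/M$, the boundary conditions hold by \eqref{sbc} below, and $R_0=R(m_0)$.
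\end{remark}

\begin{remark}
Theorem \ref{thm} yields the constitutive laws of two-phase flow. Suppose that $W'(\rho)=m$ has a vapour root $\rho_v(m)$ and a liquid root $\rho_l(m)$. The capillary pressure $p_c(m)=p(\rho_v(m))-p(\rho_l(m))$ is decreasing, since $p_c'=\rho_v-\rho_l$. The liquid saturation $S(m)=|\{y\in\Ys_f:r(y,m)>\alpha_2\}|/|\Ys_f|$ is non-decreasing by Lemma \ref{lem:coeff}. Together they parametrize a capillary pressure--saturation curve. Since $\nabla p(\rho_l(m))=\rho_l\nabla m$, choosing $f$ in \eqref{darcy} as a cut-off to the liquid range gives a Darcy law for the liquid with a state-dependent permeability, and likewise for the vapour. The relation between minimizers of $\mathcal G_m$ and capillary surfaces for small $\kappa$ is discussed in \cite{Modica}.

By Proposition \ref{prop}, these laws are not determined by the fluid and the medium alone. They also depend on the branch selected by the data, as one expects from sorption hysteresis. For $W_s=0$ and a branch of constant equilibria, \eqref{limit} is the porous medium equation, as in \cite{Masmoudi}.
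\end{remark}

\begin{remark}
Stability cannot be weakened to stability at fixed mass. Suppose that $Q$ is non-degenerate and positive on functions of mean zero, but not positive. The function $a$ is $Q$-orthogonal to all functions of mean zero, so $R'=Q(a)<0$ and \eqref{limit} is backward parabolic. The theorem does not address data far from a branch, jumps between branches, or an outer boundary of the medium.
\end{remark}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

We fix compact intervals $J_1,J_2\subset I$ with $J\subset\operatorname{int}J_1$ and $J_1\subset\operatorname{int}J_2$. On $\overline\Omega\times J_2$ the functions $r$ and $a$ are bounded away from zero and have bounded derivatives of all orders. Unless stated otherwise we work with pore-scale versions.

\subsection{The Branch as a Coordinate}

Let $\rho=r(y,s)$. From now on $a$, $a_y:=\nabla_ya$ and $a_m:=\partial_ma$ are evaluated at $(y,s)$. We have $\nabla\rho=\nabla_yr+a\nabla s$ and $\partial_t\rho=a\,\partial_ts$. The chain rule and \eqref{equil} give
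\begin{equation}\label{lam}
\lambda=s-\kappa\big(a\Delta s+2a_y\cdot\nabla s+a_m|\nabla s|^2\big)=s-\frac\kappa a\dv(a^2\nabla s)+\kappa a_m|\nabla s|^2 ,
\end{equation}
and on $\partial\Omega$
\begin{equation}\label{sbc}
\kappa\,\partial_n\rho+W_s'(\rho)=\kappa a\,\partial_ns .
\end{equation}
So the non-monotone function $W'$ has disappeared, and \eqref{bc} becomes $u=0$, $\partial_ns=0$.

Besides $b_k(t)$ we use
\[
d_k(t)^2:=\norm{\nabla s}_{H^2(G_k)}^2+\norm{\partial_ts}_{H^1(G_k)}^2+\norm{u}_{H^2(G_k)}^2+\norm{\partial_tu}_{L^2(G_k)}^2 ,
\]
and for a weight we put $b_\omega^2=\sum_k\omega_kb_k^2$ and $d_\omega^2=\sum_k\omega_kd_k^2$. If $s$ has values in $J_2$ and $b_k\le1$, then \eqref{lam} and \eqref{mom} imply
\begin{equation}\label{lambound}
\norm{\lambda-s}_{L^2(G_k)}\le Cb_k\le Cd_k,\qquad \norm{\nabla\lambda}_{L^2(G_k)}\le Cd_k .
\end{equation}

\begin{lemma}[Local solvability]\label{lem:local}
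There are $\eta_0,\gamma_0,C>0$ with the following property. For data in $\cB(J_1,\delta)$ with $\delta\le\eta_0$ there is a strong solution on $[0,1]$, and it is unique on every interval $[0,T]$, $T\le1$. It satisfies $\norm{s(t)-s(0)}_{L^\infty}+\sup_kb_k(t)\le C\delta$. For every $\gamma_0$-weight,
\begin{equation}\label{locest}
\sup_{[0,1]}b_\omega^2+\int_0^1d_\omega^2\,dt\le Cb_\omega(0)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma=\widehat{s(0)}$. It has values in $J_1$ and satisfies $\partial_n\sigma=0$. Put $z=s-\sigma$, $U=(z,u)$ and $\beta_k=\sum_{i\sim k}b_i(0)$. By \eqref{avg},
\[
\norm{\nabla\sigma}_{C^3(G_k)}+\norm{U(0)}_{\cV(G_k)}\le C\beta_k\le C\delta .
\]
With $r^\sigma=r(y,\sigma)$ and $a^\sigma=a(y,\sigma)$ we define
\begin{equation}\label{opA}
\cA(z,u)=\Big(\frac{\dv(r^\sigma u)}{a^\sigma},\ \nabla\cM z-\frac{Lu}{r^\sigma}\Big),\qquad \cM z=z-\frac{\kappa}{a^\sigma}\dv\big((a^\sigma)^2\nabla z\big).
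\end{equation}
Write $[F]=F(y,s)-F(y,\sigma)$, and let $\lambda^\sigma$ be given by \eqref{lam} with $\sigma$ in place of $s$. The system is equivalent to $\partial_tU+\cA U=\cN(U)$, where $\cN=(\cN_1,\cN_2)$ is given by
\begin{align*}
\cN_1&=-[r/a]\dv u-[\nabla_yr/a]\cdot u-u\cdot\nabla z,\\
\cN_2&=[1/r]Lu-(Du)u-\nabla\lambda^\sigma\\
&\quad+\kappa\nabla\big([a]\Delta s+2[a_y]\cdot\nabla s+a_m|\nabla z|^2+[a_m](2\nabla z+\nabla\sigma)\cdot\nabla\sigma\big).
\end{align*}
Let $|U|_k=\norm{z}_{W^{1,4}(G_k)}+\norm{u}_{L^4(G_k)}$. Since $N\le3$, we have $W^{1,4}\subset L^\infty$ and
\[
\norm{fg}_{H^1}\le C\norm{f}_{W^{1,4}}\norm{g}_{H^1},\qquad \norm{fg}_{H^1}\le C\big(\norm{f}_{L^4}\norm{g}_{H^2}+\norm{f}_{H^2}\norm{g}_{L^4}\big)
\]
on $G_k$. Also, $z\mapsto[F]$ is Lipschitz near $0$ in $W^{1,4}(G_k)$. Therefore $\norm{\cN(0)}_{\cH(G_k)}\le C\beta_k$, and for small $|U|_k$, $|U'|_k$
\begin{equation}\label{lip}
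\begin{aligned}
\norm{\cN(U)-\cN(U')}_{\cH(G_k)}&\le C\big(\delta+|U|_k+|U'|_k\big)\norm{U-U'}_{\cD(G_k)}\\
&\quad+C\big(\norm{U}_{\cD(G_k)}+\norm{U'}_{\cD(G_k)}\big)|U-U'|_k .
\end{aligned}
\end{equation}

We have $|U|_k\le C\norm{U}_{\cV(G_k)}$. For small $\eta_0$, Lemma \ref{lem:lin} and the contraction principle thus give a solution with $\sup_k\norm{U}_{\EE_1(G_k)}\le C\delta$. By \eqref{lip} with $U'=0$,
\[
\norm{\cN(U)}_{L^2_1(\cH(G_k))}\le C\beta_k+C\delta\norm{U}_{\EE_1(G_k)} .
\]
We insert this in \eqref{linest} and absorb the last term. This gives $\sum_k\omega_k\norm{U}_{\EE_1(G_k)}^2\le C\sum_k\omega_k\beta_k^2$, and \eqref{locest} follows.

For uniqueness, note that the interpolation inequality $\norm{f}_{L^4}\le C\norm{f}_{L^2}^{1/4}\norm{f}_{H^1}^{3/4}$ gives
\[
|V(t)-V(t_0)|_k\le C|t-t_0|^{1/8}\norm{V}_{\EE_T(G_k)}\qquad\text{for }V\in\EE_T(G_k).
\]
Let a second strong solution agree with ours up to time $t_0$. On a short interval $[t_0,t_0+\tau]$ its density is then of the form $r(y,s')$, and $U'=(s'-\sigma,u')$ satisfies $|U'|_k\le C\delta+C'\tau^{1/8}$. Here $C'$ depends on the second solution. By \eqref{lip} and Lemma \ref{lem:lin}, the supremum over $k$ of the $\EE$-norms of $U-U'$ on this interval is at most $C\delta+C'\tau^{1/8}$ times itself. So it vanishes for small $\tau$.
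\end{proof}

A strong solution is called \emph{admissible} on a time interval if it belongs to $\cB(J_1,\eta_0)$ at all times in that interval. The constant $\eta_0\le1$ is decreased once more in the next lemma and is fixed afterwards.

\subsection{A Priori Estimates}

For $\ell\ge1$, $j\in\ZZ^N$ and $c\in J_1$ we define
\[
H_{\ell,j}(t;c):=\sum_ke^{-|k-j|/\ell}\big(\norm{s(t)-c}_{L^2(G_k)}^2+b_k(t)^2\big).
\]
Admissible solutions satisfy $H_{\ell,j}\le C\ell^N$. The following estimate is linear in $H_{\ell,j}$, although $s-c$ need not be small.

\begin{lemma}[Weighted estimate]\label{lem:apriori}
If $\eta_0$ is small enough, there are $\ell_0\ge1$ and $C$ such that every admissible solution on $[t_1,t_2]$ satisfies, for $\ell\ge\ell_0$, $c\in J_1$ and $\omega_k=e^{-|k-j|/\ell}$,
\[
\sup_{t\in[t_1,t_2]}H_{\ell,j}(t;c)+\int_{t_1}^{t_2}d_\omega^2\,dt\le Ce^{C(t_2-t_1)/\ell^2}H_{\ell,j}(t_1;c).
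\]
\end{lemma}

\begin{proof}
\emph{Step 1: Energy.} We use the relative energy density
\[
\mathcal E=\frac12\rho|u|^2+\frac\kappa2a^2|\nabla s|^2+\int_c^s(m-c)\,a(y,m)\,dm .
\]
By Lemma \ref{lem:coeff}, $\mathcal E\simeq|u|^2+|\nabla s|^2+|s-c|^2$ pointwise. By \eqref{lam}, the time derivative of the last two terms of $\mathcal E$ is $\dv(\kappa a\,\partial_t\rho\nabla s)+(\lambda-c)\partial_t\rho$. Adding the balance of kinetic energy, we obtain
\[
\partial_t\mathcal E+\Sv(u):Du=\dv\Phi,\qquad \Phi=\kappa a\,\partial_t\rho\nabla s+\Sv(u)^Tu-\tfrac12\rho|u|^2u-(\lambda-c)\rho u .
\]
The normal component of $\Phi$ vanishes on $\partial\Omega$. So $E=\int_\Omega\omega\mathcal E$ satisfies $E'+\mu\norm{Du}_\omega^2\le-\int_\Omega\Phi\cdot\nabla\omega$.

On each patch, $\norm{\nabla s}_{L^4}+\norm{u}_{L^4}\le C$. Hence
\[
\norm{\partial_t\rho}_{L^2}=\norm{\dv(\rho u)}_{L^2}\le C\norm{Du}_{L^2},\qquad \norm{u}_{L^3}^3\le C\norm{u}_{L^2}\norm{Du}_{L^2}.
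\]
In the last term of $\Phi$ we split $\lambda-c=(s-c)+(\lambda-s)$ and integrate by parts:
\[
\int_\Omega(\lambda-s)\rho u\cdot\nabla\omega=\kappa\int_\Omega a^2\nabla s\cdot\nabla\Big(\frac\rho a\,u\cdot\nabla\omega\Big)+a_m|\nabla s|^2\rho u\cdot\nabla\omega .
\]
On each patch, $\int|\nabla s|^2|u|\le C\norm{\nabla s}_{L^2}\norm{Du}_{L^2}$. With \eqref{weight} for $\gamma=1/\ell$ we arrive at
\[
E'+\mu\norm{Du}_\omega^2\le C\ell^{-1}\norm{Du}_\omega E^{1/2}.
\]
Young's and Gronwall's inequalities give
\begin{equation}\label{energy}
b_\omega(t_1)^2+\sup_{[t_1,t_2]}E+\int_{t_1}^{t_2}\norm{Du}_\omega^2\,dt\le\Lambda:=Ce^{C(t_2-t_1)/\ell^2}H_{\ell,j}(t_1;c).
\end{equation}

\emph{Step 2: Higher derivatives.} It remains to bound the finite quantity
\[
\Sigma:=\sup_{[t_1,t_2]}b_\omega^2+\int_{t_1}^{t_2}d_\omega^2\,dt
\]
by $C\Lambda$. Let $\ell_0\ge1/\gamma_0$. By uniqueness, \eqref{locest} holds on $[t',t'+1]\cap[t_1,t_2]$ for every initial time $t'\in[t_1,t_2]$. We use it for $t'=t_1$, and we also integrate it over $t'$. This yields $\Sigma\le Cb_\omega(t_1)^2+C\int_{t_1}^{t_2}b_\omega^2\,dt$. By interpolation, $b_\omega^2\le Cd_\omega(\norm{\nabla s}_\omega+\norm{Du}_\omega)$. Therefore
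\begin{equation}\label{step2}
\Sigma\le C\Lambda+C\int_{t_1}^{t_2}\norm{\nabla s}_\omega^2\,dt .
\end{equation}

\emph{Step 3: The dissipation controls $\nabla s$.} Let $A=s-\lambda$. By \eqref{lam} we have $\dv(a^2\nabla s)=\kappa^{-1}aA+aa_m|\nabla s|^2$. As $\partial_ns=0$, an integration by parts gives
\[
\int_\Omega\omega a^2\nabla\lambda\cdot\nabla s=\int_\Omega\omega\Big(a^2|\nabla s|^2+\frac a\kappa A^2+aa_mA|\nabla s|^2\Big)+a^2A\,\nabla\omega\cdot\nabla s .
\]
For large $\ell_0$ the last term is absorbed by the two squares. Moreover, $\int_\Omega\omega|\nabla s|^4\le C\eta_0^2d_\omega^2$. Thus
\begin{equation}\label{coer}
\norm{\nabla s}_\omega^2\le C_1\int_\Omega\omega a^2\nabla\lambda\cdot\nabla s+C\eta_0^2d_\omega^2
\end{equation}
with a fixed constant $C_1>0$.

For small $\varsigma>0$ let $\phi$ be a smooth periodic cut-off with $0\le\phi\le1$, which vanishes near $\partial\Omega$ and equals $1$ at distance at least $\varsigma$ from $\partial\Omega$. By \eqref{lambound} and $\norm{\nabla s}_{L^\infty(G_k)}\le Cd_k$,
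\[
\Big|\int_\Omega\omega(1-\phi)a^2\nabla\lambda\cdot\nabla s\Big|\le C\varsigma^{1/2}d_\omega^2 .
\]
For the remaining part we test \eqref{mom} with $\varphi=\omega\phi a^2\nabla s$:
\[
\int_\Omega\nabla\lambda\cdot\varphi=-\frac d{dt}\int_\Omega u\cdot\varphi+\int_\Omega u\cdot\partial_t\varphi-(Du)u\cdot\varphi-\Sv(u):D(\varphi/\rho).
\]
On each patch, $\norm{\partial_t\varphi}_{L^2}+\norm{\varphi}_{L^\infty}+\norm{\varphi/\rho}_{H^1}\le C_\varsigma\omega_kd_k$. So the last integral is at most $C_\varsigma\norm{Du}_\omega d_\omega$. Also $|\int_\Omega u\cdot\varphi|\le CE$. Integrating \eqref{coer} in time and using \eqref{energy}, we find
\[
\int_{t_1}^{t_2}\norm{\nabla s}_\omega^2\,dt\le C(\eta_0^2+\varsigma^{1/2})\Sigma+C_\varsigma\Lambda^{1/2}\Sigma^{1/2}+C\Lambda .
\]
The constants $C$ here and in \eqref{step2} are independent of $\varsigma$ and of the smallness of $\eta_0$. We choose both numbers small and conclude that $\Sigma\le C\Lambda$.
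\end{proof}

\subsection{Strong Convergence}\label{sec:strong}

We pass to the limit in a setting that also contains the linearization about an equilibrium. Let $T>0$, $\ell_n\to\infty$, $c_n\in J_1$ with $c_n\to c$, and $h_n>0$ with $h_n\to h\in[0,\infty)$. Let $(\rho_n,u_n)$ be admissible solutions on $[0,T\ell_n^2]$ such that
\begin{equation}\label{hyp}
H_{\ell_n,0}(0;c_n)\le C_0\,\ell_n^Nh_n^2 .
\end{equation}
For $h_n=1$ this holds automatically. We put $\eps=1/\ell_n$ and define on $(0,T)\times\Omega_\eps$
\[
z_n=\frac{s_n-c_n}{h_n},\qquad \zeta_n=\frac{\lambda_n-c_n}{h_n},\qquad w_n=\frac{\ell_nu_n}{h_n},\qquad \vartheta_n=\frac{\rho_n-r(\cdot,c_n)}{h_n}.
\]
The right-hand sides are evaluated at $(\ell_n^2t,\ell_nx)$, and so is $\rho_n$ below. We extend $w_n$ and $\vartheta_n$ by zero, and we form $\hat z_n$ from $\hat s_n$ as $z_n$ is formed from $s_n$. The equations become
\begin{align}
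\partial_t\vartheta_n+\dv(\rho_nw_n)&=0&&\text{in }(0,T)\times\RR^N,\label{contn}\\
\eps^2\big(\partial_t(\rho_nw_n)+h_n\dv(\rho_nw_n\otimes w_n)-Lw_n\big)+\rho_n\nabla\zeta_n&=0&&\text{in }(0,T)\times\Omega_\eps.\label{momn}
\end{align}
For large $n$, Lemma \ref{lem:apriori} and \eqref{lambound} give
\begin{equation}\label{boundsn}
\begin{aligned}
&\sup_{t\le T}\int_{\Omega_\eps}e^{-|x|}z_n^2\,dx\le C,\\
&\int_0^T\!\!\int_{\Omega_\eps}e^{-|x|}\Big(|\nabla z_n|^2+|\nabla\zeta_n|^2+\frac{|\zeta_n-z_n|^2}{\eps^2}+|w_n|^2+\eps^2|Dw_n|^2\Big)dx\,dt\le C,
\end{aligned}
\end{equation}
where $C$ depends on the sequence only through $C_0$ and $T$. By \eqref{avg}, $\hat z_n$ is bounded in $L^2_T(H^1_{loc}(\RR^N))$, and $(z_n-\hat z_n)/\eps$ is locally bounded in $L^2((0,T)\times\Omega_\eps)$.

\begin{lemma}\label{lem:strong}
Along a subsequence, $\hat z_n\to z$ in $L^2_T(L^2_{loc}(\RR^N))$ with $z\in L^2_T(H^1_{loc}(\RR^N))$. Consequently $z_n-z\to0$ locally in $L^2((0,T)\times\Omega_\eps)$. The function $m:=c+hz$ has values in $J_1$, and
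\[
\vartheta_n\weakto\Theta(z):=\int_0^zR'(c+h\zeta)\,d\zeta\qquad\text{in }L^2_T(L^2_{loc}(\RR^N)).
\]
\end{lemma}

\begin{proof}
For this proof we extend $r(y,\cdot)$ beyond $J_1$ by its tangents. The functions $\Theta_n(\zeta)=(R(c_n+h_n\zeta)-R(c_n))/h_n$ are uniformly bi-Lipschitz, vanish at $0$, and converge locally uniformly to $\Theta$. Let $\bar\vartheta_n(t,x)$ be the mean of $\vartheta_n(t,\cdot)$ over the cube $x+\eps\Ys$. This cube is a full period, so
\[
|\bar\vartheta_n(t,x)-\Theta_n(\hat z_n(t,x))|\le C\eps^{-N}\int_{(x+\eps\Ys)\cap\Omega_\eps}|z_n(t,x')-\hat z_n(t,x)|\,dx'.
\]
By \eqref{avg} and \eqref{boundsn}, the right-hand side is $O(\eps)$ in $L^2_T(L^2_{loc})$. Thus $\bar\vartheta_n$ is the sum of a bounded sequence in $L^2_T(H^1_{loc})$ and a null sequence in $L^2_T(L^2_{loc})$. It is therefore approximated, uniformly in $n$, by its spatial mollifications. By \eqref{contn}, $\partial_t\bar\vartheta_n$ is bounded in $L^2_T(H^{-1}_{loc})$, so each mollified sequence is precompact. Hence a subsequence of $\bar\vartheta_n$ converges in $L^2_T(L^2_{loc})$. The same follows for $\Theta_n(\hat z_n)$ and then for $\hat z_n$. Finally, $\vartheta_n$ and $\bar\vartheta_n$ have the same weak limit.
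\end{proof}

\subsection{The Limit System}

We use the following facts on two-scale convergence \cite[Theorem 1.2 and Proposition 1.14]{Allaire92}, with time as a parameter. A bounded sequence in $L^2_{loc}$ has a two-scale convergent subsequence. If $f_n$ and $\eps\nabla f_n$ are bounded, their limits are of the form $f_0$ and $\nabla_yf_0$. If $f_n\weakto f$ in $L^2_T(H^1_{loc})$, the limit of $\nabla f_n$ is of the form $\nabla f+\nabla_yf_1$. The functions $f_0,f_1$ are periodic and of class $H^1$ in $y$.

\begin{lemma}\label{lem:limit}
Along the subsequence of Lemma \ref{lem:strong}, $w_n$ two-scale converges to $-\sum_iv_i(y,m)\partial_iz$, and $f(\rho_n)w_n\weakto-K_f(m)\nabla z$ for every continuous $f$. Moreover,
\begin{equation}\label{limz}
\partial_t\Theta(z)=\dv\big(K(m)\nabla z\big)\qquad\text{in }(0,T)\times\RR^N
\end{equation}
in the weak sense, and the initial value of $\Theta(z)$ is the weak limit of $\vartheta_n(0)$.
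\end{lemma}

\begin{proof}
We pass to a further subsequence. By \eqref{boundsn}, $w_n$ and $\eps Dw_n$ have two-scale limits $w_0$ and $D_yw_0$, and $w_0=0$ for $y\notin\Omega$. On $\Omega_\eps$ the function $(\zeta_n-\hat z_n)/\eps$ and $\eps$ times its gradient are locally bounded in $L^2$. Hence $\nabla\zeta_n$ has a two-scale limit of the form $\nabla z+\nabla_yq$ for $y\in\Omega$. By Lemma \ref{lem:strong}, $f(\rho_n)-f(r(x/\eps,m))$ is bounded and tends to zero locally in measure on the pore space. So in all products below we may replace $\rho_n$ by $r(x/\eps,m)$.

Testing \eqref{contn} with $\eps\psi(t,x,x/\eps)$ gives $\dv_y(r(y,m)w_0)=0$. Thus $w_0(t,x,\cdot)\in V_{m(t,x)}$ almost everywhere. Next we test \eqref{momn} with $\varphi(t,x,x/\eps)$, where $\varphi$ is smooth, compactly supported in $(t,x)$, periodic in $y$, and supported in $\Omega$ with respect to $y$. The two inertial terms are $O(\eps^2)$ and $O(\eps)$. By density we obtain, for almost all $(t,x)$ and all periodic $H^1$ fields $\varphi$ vanishing outside $\Omega$,
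\[
\int_{\Ys_f}\Sv_y(w_0):D_y\varphi+r(y,m)(\nabla z+\nabla_yq)\cdot\varphi\,dy=0 .
\]
For $\varphi\in V_m$ the term with $q$ drops out. Comparison with \eqref{cell} gives $w_0=-\sum_iv_i(y,m)\partial_iz$. This identifies the limit, so no further subsequence was needed. The weak limit of $f(\rho_n)w_n$ is $\int_{\Ys_f}f(r)w_0\,dy=-K_f(m)\nabla z$. Now \eqref{limz} and its initial condition follow from \eqref{contn}.
\end{proof}

\subsection{Large-Scale Regularity}

\begin{lemma}\label{lem:reg}
There are $\nu,C>0$ such that every admissible solution on $[0,T]$ satisfies, for $0<t'\le t\le T$ and $y,y'\in\Omega$,
\begin{equation}\label{holder}
\sup_kb_k(t)\le Ct^{-\nu/2},\qquad |s(t,y)-s(t',y')|\le C\Big(\frac{1+|y-y'|+|t-t'|^{1/2}}{\sqrt{t'}}\Big)^\nu .
\end{equation}
\end{lemma}

\begin{proof}
Fix $t_0\le T$ and $j\in\ZZ^N$. For $1\le\ell\le\sqrt{t_0}$ we define the excess
\[
\cX(\ell):=\min_{c\in J_1}\ \ell^{-N-2}\int_{t_0-\ell^2}^{t_0}H_{\ell,j}(t;c)\,dt
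\]
and let $c(\ell)$ be a minimizer. We have $\cX(\ell)\le C$, and $\cX(\ell)\le(\ell'/\ell)^{N+2}\cX(\ell')$ for $\ell\le\ell'$. At some time in the first half of the interval, $H_{\ell,j}(\cdot\,;c(\ell))$ is at most twice its mean. For $\ell\ge\ell_0$, Lemma \ref{lem:apriori} therefore gives
\begin{equation}\label{half}
H_{\ell,j}(t;c(\ell))\le C_0\,\ell^N\cX(\ell)\qquad\text{for }t_0-\ell^2/2\le t\le t_0,
\end{equation}
with a fixed constant $C_0$.

\emph{Step 1: Improvement of the excess.} We claim that there are $\theta\in(0,\frac12)$ and $\ell_1\ge\ell_0/\theta$, independent of the solution and of $(t_0,j)$, such that
\begin{equation}\label{improve}
\cX(\theta\ell)\le\tfrac14\cX(\ell)\qquad\text{for }\ell_1\le\ell\le\sqrt{t_0}.
\end{equation}
Let $\theta$ be a small number, to be fixed in terms of universal constants. Suppose that \eqref{improve} fails for a sequence of solutions, points and scales $\ell_n\to\infty$. Then $h_n^2:=\cX_n(\ell_n)$ is positive and bounded. We translate so that $j=0$ and $t_0=\ell_n^2/2$. By \eqref{half}, a subsequence fits into the setting of Section \ref{sec:strong} with $T=\frac12$ and $c_n=c(\ell_n)$.

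The limit $z$ satisfies $\int e^{-|x|}z(t,x)^2\,dx\le C$ for almost all $t$. By \eqref{limz}, $\Theta(z)$ solves a linear equation in divergence form with the measurable coefficient matrix $K(m)/R'(m)$. Its ellipticity constants depend only on the branch and on $J_1$. By the De Giorgi--Nash--Moser theorem \cite[Chapter III, Sections 8 and 10]{LSU}, weak solutions of such equations are H\"older continuous in interior cylinders up to the final time. The exponent depends only on the ellipticity, and the H\"older norm is controlled by the $L^2$ norm on a larger cylinder. As $\Theta$ is bi-Lipschitz, there are universal constants $\nu_0,C>0$ and a number $z_*$ with $|z_*|\le C$ such that
\[
|z(t,x)-z_*|\le C\big(|x|+|T-t|^{1/2}\big)^{\nu_0}\qquad\text{for }|x|\le\tfrac12,\ \tfrac14\le t\le T .
\]

We estimate $\cX_n(\theta\ell_n)$ using the point of $J_1$ closest to $c_n+h_nz_*$. By Lemma \ref{lem:apriori}, $\int_0^{t_0}b_\omega^2\,dt\le C\ell_n^Nh_n^2$ for the weight of scale $\ell_n$. So the terms $b_k^2$ contribute at most $C\theta^{-N-2}\ell_n^{-2}h_n^2$ to $\cX_n(\theta\ell_n)$. For the other terms we use the strong convergence of $z_n$. The tails are uniformly small by \eqref{boundsn}, because $\theta<1$. Thus
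\begin{align*}
\limsup_{n\to\infty}\frac{\cX_n(\theta\ell_n)}{h_n^2}&\le\frac C{\theta^{N+2}}\int_{T-\theta^2}^T\int_{\RR^N}e^{-|x|/\theta}|z-z_*|^2\,dx\,dt\\
&\le C\theta^{2\nu_0}+C\theta^{-N}e^{-1/(4\theta)} .
\end{align*}
We fix $\theta$ so that the right-hand side is less than $\frac14$. This is a contradiction, and \eqref{improve} follows.

\emph{Step 2: Iteration.} Define $\nu$ by $\theta^\nu=\frac12$. Iterating \eqref{improve} from the scale $\sqrt{t_0}$ gives
\[
\cX(\ell)\le C(\ell/\sqrt{t_0})^{2\nu}\qquad\text{for }\ell_0\le\ell\le\sqrt{t_0}.
\]
By \eqref{half} with $\ell=\ell_0$ and the embedding $H^2\subset L^\infty$,
\[
b_j(t_0)+\norm{s(t_0)-c(\ell_0)}_{L^\infty(G_j)}\le Ct_0^{-\nu/2}.
\]
This is the first estimate in \eqref{holder}, which is trivial for $t<\ell_0^2$. The minimizers at two comparable scales $\ell'\le\ell$ differ by at most $C\cX(\ell')^{1/2}+C\cX(\ell)^{1/2}$. Summing over dyadic scales we get
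\[
\norm{s(t_0)-c(\ell)}_{L^\infty(G_j)}\le C(\ell/\sqrt{t_0})^\nu .
\]

Now let $y\in G_j$, $y'\in G_{j'}$ and $\ell=2(\ell_0+|j-j'|+|t-t'|^{1/2})$. If $\ell>\sqrt{t'}$, the second estimate in \eqref{holder} holds because $s$ is bounded. Otherwise we compare the excesses at $(t,j)$ and $(t',j')$ on the scale $\ell$. Their weights are comparable, and their time intervals overlap in a length of at least $3\ell^2/4$. So the two minimizers differ by at most $C(\ell/\sqrt{t'})^\nu$, and the estimate follows.
\end{proof}

\subsection{Global Existence and Conclusion}

\begin{lemma}\label{lem:global}
There is $\delta_0>0$ such that for all data in $\cB(J,\delta_0)$ the solution exists and is admissible on $[0,\infty)$.
\end{lemma}

\begin{proof}
Let $J^\eta$ be the closed $\eta$-neighbourhood of $J$. By Lemma \ref{lem:local} we can fix $\eta>0$ so small that every solution starting in $\cB(J^\eta,\eta)$ exists and is admissible for one unit of time. It suffices to show that, for small $\delta_0$, the solution belongs to $\cB(J^\eta,\eta)$ at all integer times.

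Suppose not. Then there are data in $\cB(J,\delta_n)$ with $\delta_n\to0$, and first integers $T_n$ at which the solutions are not in $\cB(J^\eta,\eta)$. These solutions are admissible on $[0,T_n]$. Repeated use of Lemma \ref{lem:local} shows that $T_n\to\infty$. By Lemma \ref{lem:reg}, $\sup_kb_k(T_n)\to0$. For large $n$ there must therefore be a point $y_n$ with
\[
\dist(s_n(T_n,y_n),J)>\eta .
\]
After a lattice translation we may assume that $y_n\in G_0$.

We apply Lemmas \ref{lem:strong} and \ref{lem:limit} with $\ell_n=\sqrt{T_n}$, $T=1$, $h_n=1$ and a fixed $c_n=c$. Then $\Theta(z)=R(m)-R(c)$, so $m$ is a weak solution of \eqref{limit}. Its initial value $R_0$ is the weak limit of $\tilde\rho_n(0,\ell_n\cdot)$. Since $r$ is increasing in $m$,
\[
r(y,\min J)\le\rho_n(0,y)\le r(y,\max J),
\]
and thus $R_0$ has values in $R(J)$. By Lemma \ref{lem:comp}, $m$ has values in $J$.

On the other hand, \eqref{holder} provides $\tau>0$ such that, for all large $n$,
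\[
\dist(s_n(\ell_n^2t,\ell_nx),J)\ge\eta/2\qquad\text{for }1-\tau^2\le t\le1,\ |x|\le\tau,\ \ell_nx\in\Omega .
\]
The pore space occupies a fixed positive fraction of this cylinder. This contradicts the strong convergence in Lemma \ref{lem:strong}.
\end{proof}

We can now finish the proof of Theorem \ref{thm}. Assertion 1 follows from Lemmas \ref{lem:local}, \ref{lem:reg} and \ref{lem:global} by rescaling.

For assertion 2 take any sequence $\eps_n\to0$ and any $T>0$. We apply Lemmas \ref{lem:strong} and \ref{lem:limit} with $\ell_n=1/\eps_n$, $h_n=1$ and $c_n=c$, so that $w_n=\tilde u_{\eps_n}$. As in the preceding proof, the limit $m$ is a weak solution of \eqref{limit} with values in $J$. It is unique by Lemma \ref{lem:comp}, so the whole family converges. Lemma \ref{lem:limit} gives the two-scale limit of the velocity and \eqref{darcy}.

Let $\hat s_\eps$ be the rescaled average $\hat s$. By \eqref{holdereps}, on $[t_0,\infty)\times\RR^N$ these functions are asymptotically equicontinuous, and they differ from $s_\eps$ by $O(\eps^\nu)$ on the pore space. Since $\hat s_\eps\to m$ in $L^2_{loc}$, the limit is continuous for $t>0$ and the convergence is locally uniform there. This proves \eqref{unif}.

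In the situation of assertion 3 the solution is periodic by uniqueness, and its mass $M_\eps$ in the unit cube is conserved. By the monotonicity of $r$, the number $R^{-1}(M_\eps)$ lies between the minimum and the maximum of $s_\eps(t,\cdot)$. Hence \eqref{holdereps} gives $|s_\eps(t,x)-R^{-1}(M_\eps)|\le Ct^{-\nu/2}$. As $M_\eps$ converges to some $M$, we also have $|m(t,x)-R^{-1}(M)|\le Ct^{-\nu/2}$. Together with \eqref{unif} on bounded time intervals, this gives uniform convergence for $t\ge t_0$. The proof of Theorem \ref{thm} is complete.

\appendix
\section{Appendix}

We begin with the linear theory for the operator $\cA$ from \eqref{opA}. Maximal regularity for linearized Korteweg systems is known \cite{Kotschote,Saito}. We need a weighted version with uniform constants, for which there is a short Hilbert space proof.

\begin{lemma}\label{lem:lin}
There are $\gamma_0,C>0$ with the following property. Let $\sigma:\overline\Omega\to J_1$ be smooth with $\norm{\nabla\sigma}_{C^3}\le1$, and let $0<T\le1$. Let $U_0$ and $F$ be bounded in $\cV(G_k)$ and $L^2_T(\cH(G_k))$, uniformly in $k$, and let $U_0$ satisfy the boundary conditions below. Then the problem
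\[
\partial_tU+\cA U=F,\qquad U(0)=U_0,\qquad \partial_nz=0,\ w=0\ \text{ on }\partial\Omega
\]
has a unique solution $U=(z,w)$ with $\sup_k\norm{U}_{\EE_T(G_k)}<\infty$. For every $\gamma_0$-weight,
\begin{equation}\label{linest}
\sum_k\omega_k\norm{U}_{\EE_T(G_k)}^2\le C\sum_k\omega_k\big(\norm{U_0}_{\cV(G_k)}^2+\norm{F}_{L^2_T(\cH(G_k))}^2\big).
\end{equation}
The same estimate holds with $\sup_k$ in place of the weighted sums.
\end{lemma}

\begin{proof}
We abbreviate $\varrho=r^\sigma$, $\alpha=a^\sigma$ and $\mathsf Bw=\alpha^{-1}\dv(\varrho w)$. On $H^1(\Omega)$ we use the scalar product
\[
q(z,\psi)=\int_\Omega\alpha z\bar\psi+\kappa\alpha^2\nabla z\cdot\nabla\bar\psi .
\]
It equals $\int_\Omega\alpha(\cM z)\bar\psi$ if $z\in H^2$ and $\partial_nz=0$. We give the complexified space $\cH=\cH(\Omega)$ the norm $\norm{U}^2=q(z,z)+\int_\Omega\varrho|w|^2$. The domain $\cD_0$ of $\cA$ is the subspace of $\cD(\Omega)$ defined by the boundary conditions. For $U\in\cD_0$,
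\begin{equation}\label{accr}
\operatorname{Re}\langle\cA U,U\rangle=\int_\Omega\Sv(w):D\bar w\ge\mu\norm{Dw}_{L^2}^2 .
\end{equation}

\emph{Step 1: $1+\cA:\cD_0\to\cH$ is an isomorphism.} Let $(f,g)\in\cH$ and $V=\{\varphi\in H^1_0(\Omega)^N:\mathsf B\varphi\in H^1(\Omega)\}$. By the Lax--Milgram lemma there is $w\in V$ such that, with $z=f-\mathsf Bw$,
\begin{equation}\label{LM}
\int_\Omega\varrho w\cdot\bar\varphi+\Sv(w):D\bar\varphi-q(z,\mathsf B\varphi)=\int_\Omega\varrho g\cdot\bar\varphi\qquad\text{for all }\varphi\in V,
\end{equation}
and $\norm{z}_{H^1}+\norm{w}_{H^1}\le C\norm{(f,g)}$.

Given $\psi\in H^1(\Omega)$, choose constants $c_k$ with $\int_\Omega\alpha\chi_k(\psi-c_k)=0$. On a bounded Lipschitz domain the divergence has a bounded right inverse from mean-free $L^2$ to $H^1_0$ \cite[Section III.3]{Galdi}. So there are $\varphi_k\in H^1_0(G_k)^N$ with $\mathsf B\varphi_k=\chi_k(\psi-c_k)$ and $\norm{\varphi_k}_{H^1}\le C\norm{\psi}_{L^2(G_k)}$. Then $\varphi=\sum_k\varphi_k$ belongs to $V$, and
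\[
\norm{\varphi}_{H^1}+\norm{\psi-\mathsf B\varphi}_{H^1}\le C\norm{\psi}_{L^2}.
\]
Now \eqref{LM} gives $|q(z,\psi)|\le C\norm{(f,g)}\norm{\psi}_{L^2}$. By regularity for the Neumann problem, $z\in H^2$ and $\partial_nz=0$. With $\pi=\cM z\in L^2$, equation \eqref{LM} yields the Stokes system
\[
-\mu\Delta w+\nabla(\varrho\pi-\xi\dv w)=\varrho(g-w)+\pi\nabla\varrho\in L^2,\qquad \dv w\in H^1 .
\]
The interior and boundary estimates for this system \cite[Chapter IV]{Galdi}, summed over the cells, bound $w$ in $H^2$ and $\pi$ in $H^1$. Then $z$ is bounded in $H^3$. All bounds are of the form $C\norm{(f,g)}$. Together with \eqref{accr} this shows that $\cA$ is maximal accretive.

\emph{Step 2: Resolvent estimate.} Let $(1+i\tau+\cA)U=F$ with $\tau\in\RR$. By \eqref{accr},
\begin{equation}\label{res1}
\norm{U}^2+\norm{w}_{H^1}^2\le C\norm{F}\norm{U}.
\end{equation}
Let $|\tau|\ge1$. Testing the second equation with $\varrho w$ bounds $|q(z,\mathsf Bw)|$ by $C|\tau|\norm{w}_{L^2}^2+C\norm{F}\norm{U}$. Pairing the first equation with $z$ in $q$ then gives
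\begin{equation}\label{res2}
|\tau|\norm{U}^2\le C|\tau|\norm{w}_{L^2}^2+C\norm{F}\norm{U}.
\end{equation}
Let $w_\tau\in H^2\cap H^1_0$ solve $w_\tau-|\tau|^{-1}\Delta w_\tau=w$. Then $\norm{w_\tau}_{L^2}\le\norm{w}_{L^2}$ and
\[
|\tau|^{1/2}\norm{w-w_\tau}_{L^2}+\norm{w_\tau}_{H^1}+|\tau|^{-1/2}\norm{w_\tau}_{H^2}\le C\norm{w}_{H^1}.
\]
We test the second equation with $\varrho w_\tau$ and use $|q(z,\mathsf Bw_\tau)|\le C\norm{U}\norm{w_\tau}_{H^2}$. This gives
\[
|\tau|\norm{w}_{L^2}^2\le C\norm{w}_{H^1}^2+C|\tau|^{1/2}\norm{U}\norm{w}_{H^1}+C\norm{F}\norm{U}.
\]
With \eqref{res1}, \eqref{res2} and Young's inequality we obtain $|\tau|\norm{U}\le C\norm{F}$. By Step 1 and \eqref{res1}, it follows that $(1+|\tau|)\norm{U}+\norm{U}_{\cD(\Omega)}\le C\norm{F}$ for all real $\tau$.

\emph{Step 3: The evolution problem.} Following de Simon \cite{deSimon}, we extend $F$ by zero and apply Plancherel's theorem in time to $e^{-t}U$. For $U_0=0$ and $F\in L^2_T(\cH)$, Step 2 then bounds the semigroup solution by
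\[
\norm{U}_{L^2_T(\cD(\Omega))}+\norm{\partial_tU}_{L^2_T(\cH)}\le C\norm{F}_{L^2_T(\cH)}.
\]
For $U_0=(z_0,w_0)\in\cV(\Omega)$ satisfying the boundary conditions, we first subtract the Neumann heat flow of $z_0$ and the Dirichlet heat flow of $w_0$. This pair is bounded in $\EE_1(\Omega)$ by $C\norm{U_0}_{\cV(\Omega)}$. Solutions in $\EE_T(\Omega)$ are unique by \eqref{accr}.

\emph{Step 4: Weights.} Let $U$ be a solution as in the statement and $\varpi=\sum_k\omega_k^{1/2}\chi_k$. This function has the properties \eqref{weight}. So $\varpi U\in\EE_T(\Omega)$ satisfies the boundary conditions and solves the equation with right-hand side $\varpi F+[\cA,\varpi]U$, where
\[
\norm{[\cA,\varpi]U}_{\cH}\le C\gamma_0\norm{\varpi U}_{\cD(\Omega)} .
\]
For small $\gamma_0$ the commutator is absorbed in the estimate of Step 3. With \eqref{trace} on each patch we obtain \eqref{linest}, and hence uniqueness. The weights $\omega_k=e^{-\gamma_0|k-j|}$, $j\in\ZZ^N$, give the estimate with suprema. For existence we multiply the data by $\sum_{|k|\le n}\chi_k$, solve by Step 3, and pass to a weak limit using this estimate.
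\end{proof}

Next we record the comparison principle for the effective equation. The argument is the usual $L^1$ estimate.

\begin{lemma}\label{lem:comp}
Let $m,m'$ be weak solutions of \eqref{limit} with $R_0\le R_0'$. Then $m\le m'$. In particular, weak solutions are unique, and $m$ has values in $J$ if $R_0$ has values in $R(J)$.
\end{lemma}

\begin{proof}
The functions $w=R(m)$ and $w'=R(m')$ solve $\partial_tw=\dv(A(w)\nabla w)$, where $A=(K/R')\circ R^{-1}$ is Lipschitz and uniformly elliptic on their range. Their time derivatives belong to $L^2_T(H^{-1}_{loc})$. We test the difference of the equations with $\phi\min\{(w-w')^+/\delta,1\}$, where $0\le\phi\in C_c^\infty(\RR^N)$. By ellipticity and Young's inequality, the term in which the gradient falls on the second factor is bounded below by $-C\delta\iint\phi|\nabla w'|^2$.

Let $\mathbb A$ be a primitive of $A$. As $\delta\to0$, the remaining flux term tends to
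\[
\sum_{i,j}\iint\partial_j\big(\mathbb A_{ij}(\max\{w,w'\})-\mathbb A_{ij}(w')\big)\,\partial_i\phi .
\]
An integration by parts gives
\[
\int_{\RR^N}\phi\,(w-w')^+(t)\,dx\le C\int_0^t\!\!\int_{\RR^N}|D^2\phi|\,(w-w')^+\,dx\,dt' .
\]
As $w-w'$ is bounded, this extends to $\phi=\exp(-\sqrt{1+|x|^2})$. Gronwall's inequality yields $w\le w'$. The last assertion follows because constants are solutions.
\end{proof}

It remains to construct stable branches.

\begin{proof}[Proof of Proposition \ref{prop}]
1. For $m$ in a bounded set there are $0<\rho_-<\rho_+<\rho_{\max}$, independent of $\kappa$, such that truncating a function to $[\rho_-,\rho_+]$ lowers $\mathcal G_m$. So minimizers exist and have values in this interval. They solve \eqref{equil}, are smooth, and satisfy $Q\ge0$.

The function $g(m)=\min\mathcal G_m$ is concave. Hence, for almost every $m$, the quotient $(g(m+h)+g(m-h)-2g(m))/h^2$ stays bounded as $h\to0$. Fix such an $m$ and suppose that a minimizer $r$ is not stable. Then $Q(\psi)=0$ for a smooth principal eigenfunction $\psi\ge0$, $\psi\ne0$, and therefore $\mathcal G_m(r+\tau\psi)=g(m)+O(|\tau|^3)$. For any $M>0$ we use $r\pm Mh\psi$ as competitors for $\mathcal G_{m\pm h}$ and obtain
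\[
g(m+h)+g(m-h)-2g(m)\le-2Mh^2\int_{\Ys_f}\psi\,dy+O(|h|^3).
\]
As $M$ is arbitrary, this is a contradiction. So $r$ is stable and lies on a stable branch.

2. Fix $m_0$ slightly larger than $W'(\alpha_2)$. For $m$ near $m_0$ the function $W(\rho)-m\rho$ has a unique global minimum at a vapour density $\rho_v(m)$, and a local minimum at a liquid density $\rho_l(m)$. Let $\rho_s=\rho_l(m_0)$. For every $\kappa$ the constant $\rho_s$ is a stable cell equilibrium with chemical potential $m_0$. It lies on a stable branch $r_2$, which takes only liquid values for $m$ near $m_0$.

The competitor $\rho_v+(\rho_s-\rho_v)(1-\dist(y,\partial\Omega)/\sqrt\kappa)^+$ shows that
\[
g(m)\le|\Ys_f|\big(W(\rho_v)-m\rho_v\big)+C\sqrt\kappa .
\]
As $\kappa\to0$, the minimizers therefore tend to $\rho_s$ in $L^2(\Gamma)$ and to $\rho_v(m)$ in $L^1(\Ys_f)$, uniformly for $m$ near $m_0$. For small $\kappa$ they take liquid values at the wall and vapour values in the interior, and their mass is close to $|\Ys_f|\rho_v(m)$. Fix such a $\kappa$. By part 1 there is $m_1$, arbitrarily close to $m_0$, at which a minimizer lies on a stable branch $r_1$. On a small interval around $m_1$ the branches $r_1$ and $r_2$ have the asserted properties.
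\end{proof}

\end{document}
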